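\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{itheorem}[theorem]{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\tilde{x}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\poly}{poly}

\title{From Generic to Smoothed: Least Singular Value Bounds\\ for Every Matrix Built from Tensor Products}
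\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algebraic algorithms for estimation rely on rank conditions for matrices whose entries are polynomials in the unknown parameters. Smoothed bounds on the singular values of these matrices have so far been proved one family at a time. We prove a single bound for every matrix built from $m$ vectors or tensors in dimension $n$ by tensor products, permutations of modes and linear combinations. Suppose $m=n^{O(1)}$ is not within a factor $n^{\eps}$ of a positive integer power of $n$. Then, after a $\rho$-perturbation of any bounded input, \emph{every nonzero singular value} is at least $\poly(\rho/n)$ with high probability. There is no rank or non-degeneracy hypothesis. Consequently, every generic full-rank theorem for such a matrix implies a smoothed one, at the cost of a factor $n^\eps$ in $m$. We also show that some critical dimensions must be excluded.

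Our first tool is a transfer principle: for a graded polynomial matrix with arbitrary coefficients, one well-conditioned instance in slightly smaller dimension implies a smoothed bound. Our second tool is a normal form that splits all the matrices above into copies of finitely many constant-size matrices.

As one application, we address the estimate for power-sum decomposition left open by Bhaskara, Evert, Guo, Sinha, Srinivas and Vijayaraghavan. It is false as stated, and a corrected form holds in every degree with the optimal exponent of $n$ in the number of forms.
\end{abstract}

\section{Introduction}

Many algorithms for high-dimensional estimation reduce to linear algebra on a matrix $M(x)$ whose entries are polynomials in the hidden parameters $x$. Examples include tensor decomposition~\cite{BCMV}, learning mixtures of Gaussians~\cite{GHK}, decomposing sums of powers~\cite{GKS,BHKX}, and intersecting subspaces with varieties~\cite{JLV}. In exact arithmetic, such an algorithm needs $M(x)$ to have its largest possible rank. This condition is \emph{generic}: if it holds at one point, it holds almost everywhere. With noisy data, the algorithm also needs the nonzero singular values of $M(x)$ to be at least inverse polynomial. Smoothed analysis~\cite{ST} asks for this at a small random perturbation $\tx$ of an arbitrary point.

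Here one good point is not enough. If $J$ is a large nilpotent Jordan block, then $I-xJ$ is invertible for all $x$ and perfectly conditioned at $x=0$, but it is exponentially ill-conditioned near $x=2$. Smoothed bounds have therefore been proved separately for Khatri--Rao products~\cite{BCMV,ADMPSV}, for columns that are polynomials in independent vectors~\cite{BCPV}, and for projected symmetric lifts~\cite{BEGSSV}. For other matrices there are only average-case bounds, obtained by concentration around the mean~\cite{BHKX}. The authors of~\cite{BHKX} ask for tools that handle nonzero means, and the framework of~\cite{CGKMS} takes smoothed bounds as conjectures. The general problem is raised in~\cite{BEGSSV}.

\begin{question}\label{q:main}
For which polynomial matrices $M(x)$ does the generic rank survive smoothing with inverse polynomial singular values?
\end{question}

We answer this for a class that we call \emph{tensor matrices}. The input consists of $m$ components $x_1,\dots,x_m$, each a fixed number of vectors or tensors over $\R^n$. A column is indexed by a tuple $(t_1,\dots,t_a)\in[m]^a$ and a basis tensor $q$. It is computed from $q$, the components $x_{t_j}$ and the basis vectors $e_{t_j}\in\R^m$ by a fixed formula that uses tensor products, permutations of modes, linear combinations and concatenation. The class contains Khatri--Rao products, symmetric lifts composed with symmetrizations or maps of minors, Macaulay matrices $(q_t)\mapsto\sum_t a_tq_t$, the Jacobian of the Gaussian moment map, and all fixed block matrices made from these. Its columns can share randomness heavily, and its kernel can be large.

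\subsection{Our Results}

\subsubsection{Generic rank equals numerical rank}

\begin{itheorem}\label{i:main}
Fix a tensor matrix $M$ and $\eps>0$. Let $m\le n^{O(1)}$, with $\log_n m$ at distance at least $\eps$ from every positive integer. For every input $x$ of polynomial norm, with probability $1-\exp(-n^{\Omega(1)})$ over a $\rho$-perturbation $\tx$, all nonzero singular values of $M(\tx)$ are at least $\poly(\rho/n)$. (See Theorem~\ref{thm:main}, which also allows modes of different dimensions.)
\end{itheorem}

To use the theorem one does not need to know the rank of $M$ or its kernel. For full-rank statements the arithmetic condition on $m$ disappears, because columns can be deleted.

\begin{itheorem}\label{i:generic}
If a tensor matrix has full column rank for \emph{some} input with $m'$ components, then it is polynomially well-conditioned for smoothed inputs with $m\le m'/n^{\eps}$ components. (See Corollary~\ref{cor:generic}.)
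\end{itheorem}

Thus the generic and smoothed thresholds of a tensor matrix have the same exponent. The thresholds themselves can differ. In Section~\ref{sec:critical} we give a tensor matrix of generic full column rank whose smoothed least singular value is $m^{-\Omega(m)}$.

\subsubsection{One well-conditioned instance suffices}

Our main probabilistic tool applies beyond tensor matrices, since it needs only a grading and allows arbitrary coefficients. The following is a typical case.

\begin{itheorem}\label{i:transfer}
Take any matrix of bounded-degree polynomials with polynomially bounded coefficients. Substitute forms in $n$ variables for its arguments, and let it act on vectors of polynomials of bounded degree. Let $N$ bound the resulting dimensions. If one choice of forms in $n/N^{\eps}$ variables gives a well-conditioned matrix, then so do smoothed forms in $n$ variables. (See Theorem~\ref{thm:transfer}.)
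\end{itheorem}

In particular, an average-case bound for such a matrix implies a smoothed bound.

\subsection{Applications}

\paragraph{Sums of powers.} In~\cite[Section 8]{BEGSSV}, the smoothed analysis of the algorithm of~\cite{BHKX} is reduced to three estimates. The third, Proposition 8.3 there, says that approximate relations $\sum_t\tilde a_tq_t\approx0$ among smoothed quadrics are close to the trivial ones. Its proof was withdrawn, and its truth was left open. We show that its stated dependence $\rho^2$ is false. We prove the estimate with a larger power of $\rho$, for $m\le n^{d-\eps}$ forms of any degree $d$ and cofactors of any fixed degree (Section~\ref{sec:syz}).

\paragraph{Mixtures of Gaussians.} Generic rank theorems from algebraic geometry now give quantitative statements directly. For example, for $d\ge5$, the $d$-th moments of a smoothed uniform mixture of $n^{d-2-\eps}$ general Gaussians determine its parameters locally, with polynomial condition number. The exponent $d-2$ is optimal (Section~\ref{sec:generic}).

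\paragraph{Limitations.} We lose a factor $n^\eps$ in $m$, and the exponents in our polynomial bounds are large. Theorem 5.1 of~\cite{BEGSSV} allows an arbitrary projection and loses only a constant factor, so our results do not contain it. Tensor matrices do not include contractions between input tensors. We do not know whether a constant factor can replace $n^\eps$ in Informal Theorem~\ref{i:main}.

\section{Proof Overview and Techniques}

\paragraph{Stacking independent copies.} Suppose that $T(y)$ is well-conditioned at one point. On a subspace of dimension $j$, its determinants have degree $O(j)$. The Carbery--Wright inequality then shows that a smoothed copy shrinks volume on that subspace by at most $\poly^{j}$. Liu and Moitra~\cite{LM} used a determinant bound of this kind to control most singular values of a smoothed matrix. To control all of them, we stack independent copies. A log-determinant potential, like the elliptical potential used for linear bandits~\cite{APS}, shows that $N^{\eps}$ copies divide the dimension of the near-kernel by about $N^\eps$. After $O(1/\eps)$ rounds the near-kernel is zero. The number of rounds must be constant, since each one costs a polynomial factor. (Nie~\cite{Nie} bounds sums of independent matrices under a different small-ball hypothesis, with at least as many summands as columns.)

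\paragraph{Finding the copies inside one matrix.} Split the $n$ coordinates into blocks. The rows that involve one fresh block look like an independent copy, but they also involve fresh columns. By induction on degree, we can solve stably for the coefficients of those columns. The solution is a finite Neumann series, as in the homological perturbation lemma~\cite{Cra}. It is therefore a \emph{polynomial} in the fresh variables. What remains is a stack of independent polynomial matrices.

\paragraph{Heavy and light maps.} The map $e_t\mapsto x_t^{\otimes j}$ should be injective when its target is much larger than $m$. It should be onto its natural target when that is much smaller than $m$. We call these two cases \emph{heavy} and \emph{light}. Every monomial in a tensor matrix is a light map followed by a heavy one. We show that heavy maps satisfy only the obvious relations, and that the values of light maps are subject only to the obvious constraints. By the transfer principle, the first statement needs to be checked at just one point. We use a random complex point, and analyze it by decoupling in the spirit of~\cite{Tro08}.

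\paragraph{The normal form.} These two facts let us build bases for all the tensor spaces, in order of size, in which every monomial is a direct sum of copies of constant-size matrices. This is a quantitative version of induction with latching and matching objects in a generalized Reedy category~\cite{BM}. It is related to the theory of tilting modules~\cite{Rin} and triangular categories~\cite{SS}. We use no results from these theories.

\section{Preliminaries}\label{sec:prelim}

The parameter $N$ bounds dimensions and is larger than a suitable constant. The parameter $K\ge N$ bounds norms, and $1/K\le\rho\le1$. A \emph{$\rho$-perturbation} $\tx$ of $x$ adds an independent $\mathcal N(0,\rho^2)$ variable to each coordinate. Constants depend only on $\eps$ and on data described as fixed. We write $a\lesssim b$ for $a\le K^{O(1)}b$. ``With high probability'' (w.h.p.) means with probability $1-\exp(-N^{\Omega(1)})$. We write $T^+$ for the pseudoinverse, and $\smin(T)=\min_{\|w\|=1}\|Tw\|$.

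\paragraph{Robust exactness.} A pair of linear maps $A\xrightarrow{S}E\xrightarrow{M}F$ with $MS=0$ is \emph{$K$-exact} if for each $w\in E$ there is $u\in A$ with
\[
\|u\|\le K\|w\|\qquad\text{and}\qquad\|w-Su\|\le K\|Mw\|.
\]
This implies $\|M^+\|\le K$. If $A=0$, it says that $\smin(M)\ge1/K$. A pair that respects an orthogonal decomposition is $K$-exact if and only if each summand is. \emph{Robustly exact} means $K^{O(1)}$-exact.

\paragraph{Inputs.} Fix $r$ types of modes, with dimensions $n_1,\dots,n_r$. For $\omega\in\N^r$, let $V^\omega=\bigotimes_j(\R^{n_j})^{\otimes\omega_j}$. Fix nonzero $\delta_1,\dots,\delta_p\in\N^r$. An \emph{input} $x$ consists of tensors $x_{t,i}\in V^{\delta_i}$ for $t\in[m]$ and $i\in[p]$. Put $D_i=\dim V^{\delta_i}$. For $\nu\in\N^p$, put $D^\nu=\prod_iD_i^{\nu_i}$ and $x_t^\nu=\bigotimes_ix_{t,i}^{\otimes\nu_i}$.

\paragraph{Diagrams.} An \emph{object} is a pair $o=(a,\omega)\in\N\times\N^r$, and its space is $E_o=(\R^m)^{\otimes a}\otimes V^\omega$. The first $a$ modes are \emph{index modes} and the others are \emph{data modes}. A \emph{diagram} $f:o\to o'$ consists of:
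\begin{enumerate}
\item a type-preserving injection from the data modes of $o$ to those of $o'$;
\item a partition of the remaining data modes of $o'$ into \emph{factors}, each of which is an ordered tuple of modes with a label $i\in[p]$, matching the modes of $V^{\delta_i}$;
\item for each factor and each index mode of $o'$, an \emph{owner} among the index modes of $o$.
\end{enumerate}
The map $f(x):E_o\to E_{o'}$ acts on $e_{t_1}\otimes\dots\otimes e_{t_a}\otimes q$ as follows. It moves $q$ along the injection, puts $e_{t_j}$ in each index mode owned by $j$, and puts $x_{t_j,i}$ in each factor with label $i$ owned by $j$. Diagrams compose in the evident way, and $(f'f)(x)=f'(x)f(x)$. The invertible diagrams are the permutations of the modes of an object.

\begin{definition}
A \emph{tensor matrix} is a fixed block matrix in which each block is a fixed real linear combination of maps $f(x)$. Its description does not depend on $m,n_1,\dots,n_r$.
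\end{definition}

\paragraph{Symmetric tensors.} Let $P$ be an orthogonal projection that is a fixed combination of mode permutations, such as a symmetrizer. Then $MP$ and $\binom{MP}{I-P}$ are tensor matrices, so our results apply to the restriction of $M$ to $\im P$. Inputs that are forms are covered as well. Indeed, a $\rho$-perturbation of the coefficients of a form is the sum of an independent Gaussian shift and the symmetrization of an $\Omega(\rho)$-perturbed tensor, and we can condition on the shift.

\section{A Transfer Principle for Graded Matrices}\label{sec:transfer}

Fix $k$, and consider $B$ \emph{blocks}. A space is \emph{graded} if it has an orthonormal basis whose elements carry weights in $\N^B$ with coordinate sum at most $k$. Each variable carries a \emph{nonzero} weight in $\N^B$, and the weight of a monomial is the sum of the weights of its variables. A polynomial matrix between graded spaces is \emph{graded} if every monomial in each entry has weight equal to the row weight minus the column weight. In particular its degree is at most $k$.

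\begin{theorem}\label{thm:transfer}
Let $A\xrightarrow{S(x)}E\xrightarrow{M(x)}F$ be real graded matrices with $M(x)S(x)=0$ and coefficients of size at most $K$. Suppose that the dimensions and the number of variables are at most $N$, and that $N^\eps\le B\le N$. Suppose that for each $b\in[B]$ the pair is $K$-exact at some complex point $z_b$ with $\|z_b\|\le K$, all of whose nonzero coordinates have weight supported on $\{b\}$. Then for every $x$ with $\|x\|\le K$, the pair is w.h.p.\ robustly exact at a $\rho$-perturbation $\tx$.
\end{theorem}

For Informal Theorem~\ref{i:transfer}, take $A=0$ and split the $n$ variables into blocks. Weight each monomial, and the corresponding coefficient of each form, by its degrees in the blocks. If the forms use only one block, the matrix is a direct sum of restrictions of the matrix for that block alone. So the hypothesis holds.

\subsection{Stacking independent copies}

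\begin{lemma}\label{lem:stack}
Let $N^\eps\le B\le N$. For $b\in[B]$, let $T_b(y)$ be a real polynomial matrix of degree at most $k$, with coefficients of size at most $K$ and at most $N$ rows, columns and variables. Suppose that the $T_b$ have a common domain, and that $\smin(T_b(z_b))\ge1/K$ for some complex $z_b$ with $\|z_b\|\le K$. Let $\tilde y_b$ be independent $\rho$-perturbations of points of norm at most $K$. Then w.h.p.\ the vertical stack $T$ of the matrices $T_b(\tilde y_b)$ satisfies $\smin(T)\gtrsim1$.
\end{lemma}

\begin{proof}
Write $T_b$ for $T_b(\tilde y_b)$. W.h.p.\ $\|T\|\le L$, where $L=K^{O(1)}\ge1$.

\emph{One copy.} Fix a matrix $W$ with $j$ orthonormal columns, and let $Q$ be an orthonormal basis for the range of $T_b(z_b)W$. The polynomial $\det(Q^*T_b(y)W)$ has degree at most $kj$, and its modulus at $z_b$ is at least $K^{-j}$. By Lemma~\ref{lem:cw}, there is $\sigma=K^{-O(1)}\le1$, independent of $W$ and $j$, such that with probability at least $1/2$,
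\begin{equation}\label{eq:vol}
\det(W^\top T_b^\top T_bW)\ge\sigma^{2j}.
\end{equation}

\emph{One batch.} Take $\beta$ copies $T_1,\dots,T_\beta$ and restrict them to a fixed subspace $Y$. Put $\eta=\sigma^2/(3L)$ and $\kappa=\sigma^2/(2\eta^2)=9L^2/(2\sigma^2)$. On $Y$, let $H_i=\eta^2I+\sum_{b\le i}T_b^\top T_b$. Let $W_i$ be the span of the eigenvectors of $H_i$ with eigenvalue at most $2\eta^2$. Then $\dim W_i$ is nonincreasing in $i$. If \eqref{eq:vol} holds for $T_{i+1}$ and $W_i$, then
\[
\frac{\det H_{i+1}}{\det H_i}=\det\big(I+T_{i+1}H_i^{-1}T_{i+1}^\top\big)\ge\kappa^{\dim W_i}.
\]
Since $T_{i+1}$ is independent of $W_i$, this happens for at least $\beta/4$ values of $i$, except with probability $e^{-\beta/8}$. For the other $i$ the ratio is at least $1$. On the other hand, $\det H_\beta/\det H_0\le(1+L^2/\eta^2)^{\dim Y}\le\kappa^{2\dim Y}$. Hence $Y'=W_\beta$ satisfies
\[
\dim Y'\le 8\dim Y/\beta,\qquad\dist(v,Y')\le\|Tv\|/\eta\quad\text{for }v\in Y.
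\]

\emph{Iteration.} Use $h=\lceil3/\eps\rceil$ disjoint batches of size $\beta=\lfloor B/h\rfloor\ge8N^{\eps/2}$, starting from the whole domain $Y_0$. W.h.p.\ we obtain $Y_0\supseteq\dots\supseteq Y_h=0$. For $v_0\in Y_0$, let $v_i$ be the projection of $v_{i-1}$ onto $Y_i$. Then $\|v_{i-1}-v_i\|\le\|Tv_{i-1}\|/\eta$, and so $\|Tv_i\|\le(1+L/\eta)\|Tv_{i-1}\|$. Since $v_h=0$ and $h$ is constant, $\|v_0\|\lesssim\|Tv_0\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}

We need one deterministic lemma.

\begin{lemma}\label{lem:tri}
Let $A,E,F$ be orthogonal sums of pieces of degrees $0,\dots,k$. Let $S=S_0+S_1$ and $M=M_0+M_1$, where $S_0,M_0$ preserve degree and $S_1,M_1$ strictly increase it. Suppose that $MS=0$, that $\|S\|,\|M\|\lesssim1$, and that $(S_0,M_0)$ is robustly exact. Then for each $w$ there is $u$ with
\[
\|u\|\lesssim\|w\|,\qquad\|w-Su\|\lesssim\|M_0^+Mw\|.
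\]
In particular, $(S,M)$ is robustly exact.
\end{lemma}

\begin{proof}
Let $w_j$ be the lowest-degree component of $w$. Then $v=M_0^+M_0w_j$ is the degree-$j$ component of $M_0^+Mw$. Since $w_j-v\in\ker M_0$, we have $w_j-v=S_0u$ for some $u$ of degree $j$ with $\|u\|\lesssim\|w\|$. The vector $w'=w-Su-v$ lives in degrees above $j$. It satisfies $\|w'\|\lesssim\|w\|$ and $Mw'=Mw-Mv$, so $\|M_0^+Mw'\|\lesssim\|M_0^+Mw\|$. Repeat at most $k+1$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
For $U\subseteq[B]$, let $\deg_U$ be the sum of the weight coordinates in $U$. Let $\tx_U$ be $\tx$ with every variable whose weight is not supported in $U$ set to zero. The matrices at $\tx_U$ preserve all weight coordinates outside $U$.

Partition $[B]$ into nearly equal sets $I_0,\dots,I_k$, and put $U_s=I_s\cup\dots\cup I_k$. We prove the following by descending induction on $s$.
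\begin{center}
$(*_s)$\quad W.h.p., the pair at $\tx_{U_s}$ is robustly exact on the summand where $\deg_{[B]\setminus U_s}\ge s$.
\end{center}
The statement $(*_{k+1})$ is vacuous, and $(*_0)$ is the theorem.

Assume $(*_{s+1})$. Write $U=U_{s+1}$ and $I=I_s$. Condition on a value of $\tx_U$ for which $(*_{s+1})$ holds and $\|\tx_U\|\lesssim1$. Restrict all spaces to the summand where $\deg_{[B]\setminus(U\cup I)}\ge s$, and grade them by $\deg_I$. A superscript $0$ denotes the degree-zero part. Let $(S_0,M_0)$ be the pair at $\tx_U$. By $(*_{s+1})$, it is robustly exact in positive degrees. Let $G$ be $M_0^+$ in positive degrees and zero in degree $0$. Let $Y$ be the orthogonal complement of $S_0A^0$ in $E^0$.

\emph{Step 1: eliminating the columns of one block.} Fix $b\in I$, and restrict further to basis vectors whose weight vanishes on $I\setminus\{b\}$. Let $y$ be the vector of variables whose weight is supported in $U\cup\{b\}$ and is nonzero at $b$. Let $(S_y,M_y)$ be the pair at $\tx_U+y$. The map $M_1(y)=M_y-M_0$ strictly increases degree. For $w^0\in E^0$, define
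\[
v=\sum_{j=0}^k\big(-GM_1(y)\big)^jw^0,\qquad T_b(y)w^0=M_yv .
\]
Then $T_b$ is a real polynomial matrix of bounded degree, with coefficients $\lesssim1$. The vector $v$ has degree-zero part $w^0$, and $v=w^0-GM_1(y)v$. Since $GM_0G=G$ and $GM_0w^0=0$, we get $GM_yv=0$.

Let $w$ be any vector with degree-zero part $w^0$, and let $\|y\|\lesssim1$. Apply Lemma~\ref{lem:tri}, in positive degrees, to $v-w$. It gives $u$ with $\|v-w-S_yu\|\lesssim\|GM_y(v-w)\|=\|GM_yw\|$. Applying $M_y$, we obtain
\begin{equation}\label{eq:elim}
\|T_b(y)w^0\|\lesssim\|M_yw\|.
\end{equation}

\emph{Step 2: a good point for $T_b$.} Grade the pair at $\tx_U+z_b$ by $\deg_U$. Its degree-preserving part is the pair at $z_b$, so it is robustly exact by Lemma~\ref{lem:tri}. Apply this to the vector $v$ of Step 1 with $y=z_b$, and take degree-zero parts for $\deg_I$. For each $w^0\in E^0$ we obtain $u^0\in A^0$ with
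\begin{equation}\label{eq:wit}
\|u^0\|\lesssim\|w^0\|,\qquad\|w^0-S_0u^0\|\lesssim\|T_b(z_b)w^0\|.
\end{equation}
Hence $\smin(T_b(z_b)|_Y)\gtrsim1$. Next let $w^0=S_0u'$ with $u'\in A^0$. Taking $w=S_yu'$ in \eqref{eq:elim} gives $T_b(y)w^0=0$. So $T_b(y)$ vanishes on $S_0A^0$, and by \eqref{eq:wit} every $w^0\in S_0A^0$ has a preimage of norm $\lesssim\|w^0\|$.

\emph{Step 3: combining the blocks.} Let $(S,M)$ be the pair at $\tx_{U\cup I}$. Let $\tilde y_b$ be the perturbed value of the variables $y$ for block $b$. These vectors are independent for distinct $b\in I$. Let $\pi_b$ project onto the basis vectors whose weight vanishes on $I\setminus\{b\}$. Since weights are nonnegative, $\pi_bM=M_{\tilde y_b}\pi_b$. So for every $w\in E$ and $b\in I$, \eqref{eq:elim} gives $\|T_b(\tilde y_b)w^0\|\lesssim\|Mw\|$.

Apply Lemma~\ref{lem:stack} to the matrices $T_b|_Y$ for $b\in I$. W.h.p., for every $w$, the projection $w_Y$ of $w^0$ onto $Y$ satisfies $\|w_Y\|\lesssim\|Mw\|$. By Step 2, $w^0-w_Y=S_0u^0$ with $\|u^0\|\lesssim\|w\|$. The vector $w'=w-Su^0-w_Y$ lives in positive degrees, with $\|w'\|\lesssim\|w\|$ and $\|Mw'\|\lesssim\|Mw\|$. Applying Lemma~\ref{lem:tri} to $w'$ in positive degrees proves $(*_s)$. There are $k+1$ stages, so the final exponent of $K$ is a constant.
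\end{proof}

\section{Singular Values of Smoothed Tensor Matrices}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix a tensor matrix $M$ and $\eps>0$. Suppose that $m\le N$, that $N^\eps\le n_j\le N$ for all $j$, and that
\begin{equation}\label{eq:noncrit}
D^\nu\ge N^\eps m\quad\text{or}\quad D^\nu\le N^{-\eps}m\qquad\text{for every nonzero }\nu\in\N^p.
\end{equation}
Let $R$ be the largest rank of $M$ over all inputs. For every input $x$ with $\|x\|\le K$, w.h.p.\ a $\rho$-perturbation $\tx$ satisfies
\[
\sigma_R(M(\tx))\ge K^{-O(1)}.
\]
\end{theorem}

We assume these hypotheses throughout the section. We first introduce the terms needed to state the normal form.

An input index mode of a diagram has \emph{pattern} $(c,\nu)$ if it owns $c$ index modes and $\nu_i$ factors with label $i$. The pattern is \emph{light} if $c=0$ and $D^\nu\le m$. Otherwise it is \emph{heavy}. A diagram is \emph{heavy} if all its patterns are heavy. It is \emph{light} if each of its patterns is light or equals $(1,0)$. Compositions of heavy diagrams are heavy. Every diagram factors as a light diagram followed by a heavy one: first apply the light patterns, then the rest.

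Define the \emph{size} of $o=(a,\omega)$ to be $(mN^{\eps/2})^a\dim V^\omega$. By \eqref{eq:noncrit}, a noninvertible heavy diagram strictly increases size, and a noninvertible light diagram strictly decreases it. Let $\cO$ be the set of objects whose size is at most that of the largest object occurring in $M$. These sizes are $N^{O(1)}$, so the objects of $\cO$ have boundedly many modes. Order $\cO$ by size, breaking ties arbitrarily. There are only finitely many possibilities for this ordered set as the dimensions vary.

A \emph{system} $C$ assigns a Euclidean space $C(o)$ to each object and a linear map $C(f)$ to each diagram, respecting identities and composition.

\begin{theorem}[Normal form]\label{thm:normal}
There is a finite list of systems, depending only on $M$ and $\eps$, for which the following holds w.h.p. There are systems $C_\lambda$ from the list, integers $h_\lambda\ge1$, and isomorphisms $U_o:\bigoplus_\lambda C_\lambda(o)\otimes\R^{h_\lambda}\to E_o$ with $\|U_o\|,\|U_o^{-1}\|\lesssim1$, such that
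\[
U_{o'}^{-1}f(\tx)\,U_o=\bigoplus_\lambda C_\lambda(f)\otimes I_{h_\lambda}\qquad\text{for every diagram }f:o\to o'\text{ in }\cO.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:normal}]
In these coordinates, $M(\tx)$ is a direct sum of copies of matrices from a fixed finite list. The nonzero singular values of such a sum are $\Omega(1)$. Changing back to the original coordinates loses a factor $K^{O(1)}$. Finally, $M(\tx)$ has rank $R$ almost surely.
\end{proof}

\subsection{Relations among heavy diagrams}

Fix $o\in\cO$. Let $\mathcal E_o=\bigoplus_uE_{\src u}$, where $u$ ranges over the noninvertible heavy diagrams into $o$ and $\src u$ is the source of $u$. Write $[u,\xi]$ for the vector $\xi$ in the summand $u$. Let $\mathcal A_o=\bigoplus_{u,v}E_{\src v}$, where $v$ ranges over all heavy diagrams into $\src u$. Define $\mathcal A_o\xrightarrow{S_o}\mathcal E_o\xrightarrow{M_o}E_o$ by
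\[
S_o[u,v,\xi]=[uv,\xi]-[u,v(x)\xi],\qquad M_o[u,\xi]=u(x)\xi .
\]
Clearly $M_oS_o=0$.

\begin{proposition}\label{prop:heavy}
W.h.p., $(S_o,M_o)$ is robustly exact at $\tx$ for every $o\in\cO$.
\end{proposition}

Let $k\ge1$ bound the number of data modes of objects in $\cO$. Split each $\R^{n_j}$ into $B=\lfloor N^{\eps/(4k)}\rfloor$ nearly equal coordinate blocks. Weight each basis tensor, and each entry of each $x_{t,i}$, by the number of its data modes in each block. Then every $f(x)$ is graded. By Theorem~\ref{thm:transfer}, with $N$ and $K$ replaced by suitable powers, it suffices to find one good point in each block.

Fix a block. Let the $z_{t,i}$ be independent uniformly random \emph{complex} unit tensors supported in that block. Let $\bar D_i$ be the dimension of the space from which $z_{t,i}$ is drawn. The block has dimension at least $N^{\eps/2}$ in each mode, and $\bar D^\nu\ge N^{-\eps/2}D^\nu$ whenever $x_t^\nu$ has at most $k$ modes. For the rest of this subsection, diagrams are evaluated at $z$, and $o(1)$ refers to operator norm as $N\to\infty$.

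A \emph{group} $G$ on an object consists of some of its index modes and some disjoint factors on its data modes, forming a heavy pattern. Let $Z_{G,t}$ be the isometry that inserts $e_t$ and the $z_{t,i}$ into the modes of $G$ and is the identity on the other modes. Put
\[
P_{G,t}=Z_{G,t}Z_{G,t}^*,\qquad Z_G=[Z_{G,1}\ \cdots\ Z_{G,m}],\qquad P_G=Z_GZ_G^*=\sum_tP_{G,t}.
\]
Two groups \emph{overlap} if they share a mode. They are \emph{compatible} if any two of their factors are identical or disjoint. In that case their union is a group.

\begin{claim}\label{cl:pair}
With probability $1-o(1)$, the following holds for all overlapping groups $G,G'$, including $G=G'$. The off-diagonal part of the block matrix $Z_G^*Z_{G'}=(Z_{G,s}^*Z_{G',t})_{s,t}$ is $o(1)$. If $G$ and $G'$ are incompatible, its diagonal part is also $o(1)$.
\end{claim}

\begin{proof}
Call an event \emph{overwhelming} if its failure probability is smaller than every inverse power of $N$. Let $\delta=N^{-c}$, for a small enough constant $c>0$.

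\emph{Single blocks.} Suppose that a factor of $G$ meets a factor of $G'$. Then $\|Z_{G,s}^*Z_{G',t}\|=\|P_{G,s}P_{G',t}\|$ is at most the norm of the product of the two projections defined by these factors alone. If the factors occupy different sets of modes, this norm is at most the norm of a nontrivial flattening of one of the two tensors. If they occupy the same set, it is $|\langle z_{s,i},\pi z_{t,i'}\rangle|$ for a mode permutation $\pi$. So by Lemma~\ref{lem:sphere}, overwhelmingly,
\begin{equation}\label{eq:single}
\|Z_{G,s}^*Z_{G',t}\|^2\le\delta,
\end{equation}
unless $s=t$ and the factors are identical. This proves the claim about the diagonal.

If $G$ and $G'$ share an index mode, the off-diagonal blocks vanish. So assume they share a data mode. Then both contain a factor, and \eqref{eq:single} holds for all $s\ne t$.

\emph{Means.} For a random complex unit vector $z$ in dimension $d$, the matrix $\E(zz^*)^{\otimes j}$ is the symmetrizer divided by $\binom{d+j-1}{j}$. Hence $\|\E P_{G,t}\|\le k!/\bar D^\nu$, where $\nu\neq0$ counts the factors of $G$. If $G$ has no index mode, then $\bar D^\nu\ge N^{\eps/2}m$. If it has one, then the matrices $\E P_{G,t}$ have orthogonal supports. In both cases $\sum_t\E P_{G,t}\preceq\delta I$. The same holds for $G'$.

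\emph{Decoupling.} Fix $J\subseteq[m]$. Put $Z=[Z_{G,s}]_{s\in J}$ and $Z'=[Z_{G',t}]_{t\notin J}$. We apply Lemma~\ref{lem:chernoff} three times. Each time we replace by zero any summand that exceeds the stated norm bound. This does not increase the mean, and overwhelmingly it changes nothing.
\begin{enumerate}
\item The summands $P_{G,s}$ have norm $1$. So overwhelmingly $\|Z\|^2=\|\sum_{s\in J}P_{G,s}\|\le2\log^2N$.
\item Condition on $z_t$, for some $t\notin J$. By \eqref{eq:single}, the summands $Z_{G',t}^*P_{G,s}Z_{G',t}$, for $s\in J$, have norm at most $\delta$. So overwhelmingly $\|Z^*Z_{G',t}\|^2\le2\delta\log^2N$.
\item Condition on $(z_s)_{s\in J}$. The summands $Z^*P_{G',t}Z$, for $t\notin J$, have norm at most $2\delta\log^2N$, and their total mean has norm at most $\delta\|Z\|^2$. So overwhelmingly $\|Z^*Z'\|^2=O(\delta\log^4N)$.
\end{enumerate}
Since $\|Z^*Z'\|\le m$ always, $\E\|Z^*Z'\|=o(1)$ uniformly in $J$. The off-diagonal part of $Z_G^*Z_{G'}$ is four times the average of $Z^*Z'$, padded with zeros, over a uniformly random $J$. Markov's inequality and a union bound over the boundedly many pairs of groups finish the proof.
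\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:heavy}]
Fix $z$ satisfying Claim~\ref{cl:pair}. We show that $(S_o,M_o)$ is $O(1)$-exact at $z$.

Taking $G=G'$ gives $Z_G^*Z_G=I+o(1)$. For overlapping groups, the claim gives $P_GP_{G'}=\sum_tP_{G,t}P_{G',t}+o(1)$. This is $P_{G\cup G'}+o(1)$ if the groups are compatible, and $o(1)$ otherwise. For disjoint groups, $P_G$ and $P_{G'}$ commute. So all the $P_G$ on an object commute up to $o(1)$.

A \emph{configuration} $\sigma$ on an object is a set of disjoint groups that covers all its index modes. A heavy diagram into the object determines a configuration, and two such diagrams determine the same one exactly when they differ by a permutation of the source. Choose a diagram $u_\sigma$ for each $\sigma$. Then
\[
u_\sigma^*u_\sigma=I+o(1),\qquad P_\sigma:=u_\sigma u_\sigma^*=\prod_{G\in\sigma}P_G .
\]
It follows that $P_\sigma P_{\sigma'}=o(1)$ if some group of $\sigma$ is incompatible with some group of $\sigma'$. Otherwise $P_\sigma P_{\sigma'}=P_\tau+o(1)$, where $\tau$ is obtained by repeatedly merging overlapping groups. In the second case $u_\tau=u_\sigma v$ for a heavy diagram $v$, which is noninvertible if $\tau\ne\sigma$.

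Let $H_\sigma\subseteq E_{\src u_\sigma}$ be the orthogonal complement of the images of all noninvertible heavy diagrams into $\src u_\sigma$. It is invariant under mode permutations. Take $\sigma\ne\sigma'$ and unit vectors $h\in H_\sigma$, $h'\in H_{\sigma'}$. Then
\[
\langle u_\sigma h,u_{\sigma'}h'\rangle=\langle u_\sigma h,P_\sigma P_{\sigma'}u_{\sigma'}h'\rangle+o(1).
\]
In the incompatible case this is $o(1)$. In the compatible case, we may assume by symmetry that $\tau\ne\sigma$. Then $u_\tau^*u_\sigma h=v^*h+o(1)=o(1)$, so the inner product is again $o(1)$. Therefore, for all $h_\sigma\in H_\sigma$,
\begin{equation}\label{eq:orth}
\Big\|\sum_\sigma u_\sigma h_\sigma\Big\|^2=(1+o(1))\sum_\sigma\|h_\sigma\|^2.
\end{equation}

By induction on size, every vector in $E_{o'}$, for $o'\in\cO$, has the form $\sum_\tau u_\tau h_\tau$, summed over the configurations on $o'$. By \eqref{eq:orth}, the $h_\tau$ have norm at most a constant times the norm of the vector. Expand each component $[u,\xi]$ of $w\in\mathcal E_o$ in this way. Write $uu_\tau=u_\sigma g$ with $g$ a permutation. Then
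\[
[u,u_\tau h]=[u_\sigma,gh]+S_o[u_\sigma,g,h]-S_o[u,u_\tau,h].
\]
Summing, we obtain $w=S_oy+\sum_\sigma[u_\sigma,h_\sigma]$ with $\|y\|=O(\|w\|)$ and $h_\sigma\in H_\sigma$. By \eqref{eq:orth}, $\|w-S_oy\|=O(\|M_ow\|)$. Theorem~\ref{thm:transfer} now completes the proof.
\end{proof}

\subsection{Prescribing the values of light diagrams}

From now on, diagrams are evaluated at $\tx$.

\begin{proposition}\label{prop:light}
W.h.p.\ the following holds for every $o\in\cO$. Let $(\xi_l)$ be a family of vectors indexed by the noninvertible light diagrams $l$ out of $o$. Suppose that $\xi_{l'l}=l'(\tx)\xi_l$ for all light $l'$. Then there is $w\in E_o$ with $\|w\|\lesssim\|(\xi_l)\|$ and $l(\tx)w=\xi_l$ for all $l$.
\end{proposition}

\begin{proof}
For each $\nu$ with $D^\nu\le m$, including $\nu=0$, let $L_\nu=\bigotimes_i\mathrm{Sym}^{\nu_i}(V^{\delta_i})$. Define $\Lambda_\nu:\R^m\to L_\nu$ by $e_t\mapsto\tx_t^\nu$. Let $\Lambda=(\Lambda_\nu)_\nu$ be the joint map into $L=\bigoplus_\nu L_\nu$.

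We first show that w.h.p.\ $\Lambda$ has a right inverse of norm $\lesssim1$, using a net argument as in~\cite[Section 9.2]{BEGSSV}. This is clear if only $\nu=0$ occurs. Otherwise \eqref{eq:noncrit} gives $\dim L=O(N^{-\eps}m)$, and $m\ge N^\eps$. For a unit vector $\xi\in L$, the polynomial $\sum_\nu\langle\xi_\nu,x_t^\nu\rangle$ has degree at most a constant $\Delta$, and its coefficient vector has norm at least $1$. By Parseval's identity, it has modulus at least $1$ somewhere on the complex unit torus. By Lemma~\ref{lem:cw} and independence over $t$,
\[
\Pr[\|\Lambda^\top\xi\|\le\eta]\le(K^{C}\eta^{1/\Delta})^m .
\]
W.h.p.\ $\|\Lambda\|\le K^C$. A net of mesh $\eta/(2K^C)$ on the unit sphere of $L$ has at most $(6K^C/\eta)^{m/(2\Delta)}$ points. For a suitable $\eta=K^{-O(1)}$, a union bound shows that w.h.p.\ $\smin(\Lambda^\top)\ge\eta/2$. Hence there are maps $R_\nu:L_\nu\to\R^m$ of norm $\lesssim1$ such that $\Lambda_\nu R_\nu=I$, and $\Lambda_\mu R_\nu=0$ for $\mu\ne\nu$.

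Let $o=(a,\omega)$. Up to a permutation of its target, a noninvertible light diagram applies $\Lambda_{\nu(j)}$ in each mode $j$ of a nonempty set $J\subseteq[a]$. Call the corresponding vector $\xi_{J,\nu}$. Permuting factors with the same label and owner does not change the diagram, so it fixes $\xi_{J,\nu}$. Thus $\xi_{J,\nu}$ takes values in $L_{\nu(j)}$ at each position $j\in J$, and we can define
\[
w=\sum_{J\ne\emptyset}(-1)^{|J|+1}\sum_\nu\Big(\bigotimes_{j\in J}R_{\nu(j)}\Big)\xi_{J,\nu}.
\]
Apply $\Lambda_\mu$ in mode $j$. The terms with $j\in J$ and $\nu(j)\ne\mu$ vanish. By compatibility, each term with $j\notin J$ cancels the matching term for $J\cup\{j\}$. Only $\xi_{\{j\},\mu}$ remains. Every noninvertible light diagram starts with one of these maps, so $l(\tx)w=\xi_l$ for all $l$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:normal}}

Assume the conclusions of Propositions~\ref{prop:heavy} and~\ref{prop:light}, and that $\|\tx\|\lesssim1$. We add the objects of $\cO$ one at a time. Suppose the normal form holds on the objects before $o$. We use three consequences of the light--heavy factorization:
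\begin{itemize}
\item a diagram from an earlier object into $o$ ends with a noninvertible heavy diagram;
\item a diagram from $o$ to an earlier object starts with a noninvertible light diagram;
\item a noninvertible diagram from $o$ to itself factors through an earlier object.
\end{itemize}

For a system $C$ on the earlier objects, define the \emph{latching} and \emph{matching} spaces
\begin{align*}
\mathsf L(C)&=\Big(\bigoplus_{f:o'\to o}C(o')\Big)\Big/\mathrm{span}\big\{[fg,\xi]-[f,C(g)\xi]\big\},\\
\mathsf R(C)&=\Big\{(\xi_f)\in\bigoplus_{f:o\to o'}C(o')\ :\ \xi_{gf}=C(g)\xi_f\text{ for all }f,g\Big\}.
\end{align*}
Here $o'$ ranges over the earlier objects, and $g$ over the diagrams between them. Give these spaces the quotient and subspace norms. Define $\theta(C):\mathsf L(C)\to\mathsf R(C)$ by $[f,\xi]\mapsto(C(f'f)\xi)_{f'}$. The group $\Gamma$ of mode permutations of $o$ acts isometrically on both spaces by permuting the summands, and $\theta(C)$ is equivariant.

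These constructions commute with direct sums. By the induction hypothesis, the spaces and the map for the actual system $(E_{o'},f(\tx))$ can therefore be identified, equivariantly and with distortion $\lesssim1$, with
\[
\mathsf L=\bigoplus_\lambda\mathsf L(C_\lambda)\otimes\R^{h_\lambda},\qquad
\mathsf R=\bigoplus_\lambda\mathsf R(C_\lambda)\otimes\R^{h_\lambda},\qquad
\theta=\bigoplus_\lambda\theta(C_\lambda)\otimes I .
\]
The $\theta(C_\lambda)$ come from a finite list, so $\|\theta^+\|=O(1)$.

Define $\iota:\mathsf L\to E_o$ by $[f,\xi]\mapsto f(\tx)\xi$, and $\varpi:E_o\to\mathsf R$ by $w\mapsto(f(\tx)w)_f$. Both are equivariant and have norm $\lesssim1$, and $\varpi\iota=\theta$. We claim that
\begin{equation}\label{eq:injsurj}
\|y\|\lesssim\|\iota y\|\ \text{ for all }y\in\mathsf L,\qquad\text{and}\qquad\varpi\text{ is onto with }\|\varpi^+\|\lesssim1 .
\end{equation}
Indeed, each $y\in\mathsf L$ is represented by some $w\in\mathcal E_o$, and $\iota y=M_ow$. The image of $S_o$ is zero in $\mathsf L$, so Proposition~\ref{prop:heavy} gives the first assertion. For $\xi\in\mathsf R$, Proposition~\ref{prop:light} gives $w$ of norm $\lesssim\|\xi\|$ that agrees with $\xi$ on all noninvertible light diagrams. It then agrees with $\xi$ on all diagrams to earlier objects. This gives the second assertion.

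Put $Q=(\im\theta)^\perp\subseteq\mathsf R$. Let $Y$ be the orthogonal complement of $\iota(\ker\theta)$ in $\ker\varpi$. Define the equivariant map
\[
U_o:\mathsf L\oplus Q\oplus Y\to E_o,\qquad(y,q,v)\mapsto\iota y+\varpi^+q+v .
\]
This map is injective. If it sends $(y,q,v)$ to zero, then applying $\varpi$ gives $q=0$ and $\theta y=0$. Hence $\iota y\perp v$, and so $y=v=0$.

To invert it at $w\in E_o$, write $\varpi w=\theta y_1+q$ with $y_1=\theta^+\varpi w$ and $q\in Q$. The vector $w-\iota y_1-\varpi^+q$ lies in $\ker\varpi$. So it is an orthogonal sum $\iota y_2+v$, with $y_2\in\ker\theta$ and $v\in Y$. By \eqref{eq:injsurj}, all these vectors have norm $\lesssim\|w\|$. Thus $\|U_o\|,\|U_o^{-1}\|\lesssim1$.

In the new coordinates, a diagram $f$ from an earlier object acts by $\xi\mapsto([f,\xi],0,0)$. A diagram $f$ to an earlier object acts by $(y,q,v)\mapsto(\theta y+q)_f$. The group $\Gamma$ acts on the three summands separately. We therefore extend each $C_\lambda$ by setting
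\[
C_\lambda(o)=\mathsf L(C_\lambda)\oplus(\im\theta(C_\lambda))^\perp ,
\]
with the maps just described. We also split $Y$ orthogonally into irreducible real representations of $\Gamma$. Each irreducible that occurs gives a new system, which is zero on the earlier objects.

Now all diagrams between $o$ and earlier objects, and all permutations of $o$, have the required form. The remaining diagrams from $o$ to itself are compositions of these, so they have the required form too. Each extended $C_\lambda$ respects composition, because the maps $f(\tx)$ do and $h_\lambda\ge1$. The extension of $C_\lambda$ is determined by $C_\lambda$ alone, and $\Gamma$ has finitely many irreducible representations. So the list of systems stays finite. Since $\cO$ has boundedly many objects, the theorem follows. \qed

\section{Application: From Generic to Smoothed Guarantees}\label{sec:generic}

\begin{corollary}\label{cor:generic}
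Fix a tensor matrix $M$ and $\eps>0$. Let $m'\le N$ and $N^\eps\le n_j\le N$. Suppose that $M$ has full column rank at some real or complex input with $m'$ components. Then for every input $x$ with $m\le N^{-\eps}m'$ components and $\|x\|\le K$, w.h.p.\ $\smin(M(\tx))\ge K^{-O(1)}$.
\end{corollary}

\begin{proof}
Deleting components deletes columns, together with rows that are zero on the remaining columns. So $M$ has generic full column rank for every $m''\le m'$.

At most $c=(1+2/\eps)^p$ of the products $D^\nu$ are at most $N^2$. Divide $[N^{-\eps}m',m']$ into $\lfloor c\rfloor+1$ intervals of equal logarithmic length. One of them contains no such product in its interior. An integer $m''$ closest to its geometric midpoint satisfies \eqref{eq:noncrit}, with $\eps/(3c+3)$ in place of $\eps$. Append $m''-m$ zero components to $x$, apply Theorem~\ref{thm:main}, and delete the extra columns.
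\end{proof}

Algebraic algorithms often compute sums and intersections of subspaces, and their stability depends on the angles between those subspaces. The normal form controls these angles as well.

\begin{corollary}\label{cor:angles}
Assume the hypotheses of Theorem~\ref{thm:main}. Let $Y,Y'$ be subspaces of a common space, obtained from kernels and images of tensor matrices at $\tx$ by a fixed sequence of sums, intersections, and images and preimages under tensor matrices at $\tx$. Then w.h.p., for all $w$,
\[
\dist(w,Y\cap Y')\lesssim\dist(w,Y)+\dist(w,Y').
\]
\end{corollary}

\begin{proof}
Choose $\cO$ to contain all the objects involved. In the coordinates of Theorem~\ref{thm:normal}, each of these subspaces has the form $\bigoplus_\lambda Y_\lambda\otimes\R^{h_\lambda}$, with the $Y_\lambda$ from a finite list. In those coordinates the inequality holds with a constant.
\end{proof}

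\paragraph{Mixtures of Gaussians.} Identify a mean and a covariance on $\R^n$ with a linear form $\ell$ and a quadratic form $q$. Up to scaling, the $d$-th moment of the Gaussian is the degree-$d$ part $s_d(\ell,q)$ of $\exp(\ell+q/2)$. The $d$-th moment of a uniform mixture is then proportional to $\Psi=\sum_ts_d(\ell_t,q_t)$.

\begin{corollary}
Fix $d\ge5$ and $\eps>0$. Let $m\le n^{d-2-\eps}$ and $K\ge n$. At a $\rho$-perturbation of any parameters of norm at most $K$, w.h.p.\ the Jacobian of $\Psi$ has least singular value at least $K^{-O(1)}$. Consequently, on a ball of radius $K^{-O(1)}$ around the perturbed parameters, $\Psi$ is injective with a $K^{O(1)}$-Lipschitz inverse.
\end{corollary}

\begin{proof}
The Jacobian is $(\ell_t',q_t')_t\mapsto\sum_t\big(s_{d-1}(\ell_t,q_t)\ell_t'+\frac12s_{d-2}(\ell_t,q_t)q_t'\big)$. This is a tensor matrix restricted to symmetric tensors. Blomenhofer and Casarotti~\cite[Section 4.4]{BC}, building on Nenashev~\cite{Nen}, prove that for $d\ge5$ the Gaussian moment variety, of dimension $n(n+3)/2$, is $m'$-nondefective whenever
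\[
m'\le\frac{2}{n(n+3)}\binom{n+d-1}{d}-\frac{n(n+3)}2 .
\]
That is, the Jacobian has generic full column rank for these $m'$. The right side is $\Theta(n^{d-2})$, so Corollary~\ref{cor:generic} applies with $N=n^d$. The last assertion follows because the second derivatives of $\Psi$ are polynomially bounded.
\end{proof}

\section{Application: Syzygies and Sums of Powers}\label{sec:syz}

Let $a_1,\dots,a_m$ be forms of degree $d$ in $n$ variables. Among tuples $q=(q_1,\dots,q_m)$ of forms of degree $j$, let $\mathcal K$ be the span of the \emph{Koszul syzygies} $e_t\otimes a_sh-e_s\otimes a_th$, where $\deg h=j-d$. (If $j<d$, then $\mathcal K=0$.) These are the trivial solutions of $\sum_ta_tq_t=0$.

\begin{theorem}\label{thm:koszul}
Fix $d\ge1$, $j\ge0$ and $0<\eps<1$. Let $m\le n^{d-\eps}$ and $K\ge n$. Let $\tilde a_1,\dots,\tilde a_m$ be $\rho$-perturbations of forms of norm at most $K$. Then w.h.p., for every $q$,
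\[
\dist(q,\mathcal K)\le K^{O(1)}\Big\|\sum_t\tilde a_tq_t\Big\|,
\]
where $\mathcal K$ is formed from the $\tilde a_t$.
\end{theorem}

The exponent $d$ is optimal for $j\ge1$. Indeed, once $m$ exceeds $\binom{n+d-1}{d}$, the forms are linearly dependent. For $m\ge Cn^d$ the kernel is then larger than $\mathcal K$ already when $1\le j<d$, since there $\mathcal K=0$; for $j\geq d$ the range of the theorem is likewise the range in which the forms can be independent, up to the factor $n^\eps$.

\begin{proof}
Let $\tilde a_t$ be the polynomial of a perturbed tensor $\tx_t\in(\R^n)^{\otimes d}$. With $N=n^d$, condition \eqref{eq:noncrit} holds with exponent $\eps/d$. Apply Proposition~\ref{prop:heavy} to $o=(0,d+j)$. Every noninvertible heavy diagram $u$ into $o$ has a factor.

We define a map $\psi$ from $\mathcal E_o$ to the space of tuples modulo $\mathcal K$. Given $[u,e_{t_1}\otimes\dots\otimes e_{t_a}\otimes\xi]$, choose one of the factors $\tx_s$ that $u$ inserts. Output $e_s$ tensored with the product of the polynomials of $\xi$ and of all the other factors. Two choices differ by an element of $\mathcal K$, so $\psi$ is well defined, and $\|\psi\|\lesssim1$. Choosing a factor inserted by $u$ in both terms of $S_o[u,v,\xi]$ shows that $\psi S_o=0$.

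Let $u_0$ be the diagram $e_t\otimes\xi\mapsto\tx_t\otimes\xi$. View $q$ as an element of $E_{(1,j)}$, and put $w=\sum_g[gu_0,q]$, summed over all permutations $g$ of the $d+j$ modes. Then $\psi w$ is $(d+j)!$ times the class of $q$, and $M_ow$ is $(d+j)!$ times the symmetric tensor of $\sum_t\tilde a_tq_t$. Robust exactness gives $\|\psi w\|\lesssim\|M_ow\|$.
\end{proof}

Take $d=j=2$ and $N_2=\binom{n+1}2$. Then $\dim\mathcal K=\binom m2$ almost surely, and the theorem gives
\begin{equation}\label{eq:83}
\sigma_{mN_2-\binom m2}\Big(q\mapsto\sum_t\tilde a_tq_t\Big)\ge(\rho/n)^{O(1)}\qquad\text{for }m\le n^{2-\eps}
\end{equation}
when the unperturbed quadrics have polynomial norm. This is the estimate missing from~\cite[Section 8]{BEGSSV}, at the cost of a factor $n^\eps$ in $m$. Proposition 8.3 there proposes the lower bound $c\min(\rho,1)^2/n^{C}$ for $m\le cN_2$. That bound is false.

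\begin{proposition}
For $n\ge2$ and $m=n+1$, there are quadrics $b_t$ of bounded norm with the following property. For almost every tuple of quadrics $g$, the singular value in \eqref{eq:83} at $\tilde a=b+\rho g$ is $O_{n,g}(\rho^3)$ as $\rho\to0$.
\end{proposition}

\begin{proof}
Write $M(a)q=\sum_ta_tq_t$, with variables $X_1,\dots,X_n$. Take $b_1=X_1^2-X_2^2$, $b_t=X_1X_t$ for $2\le t\le n$, and $b_{n+1}=0$. We have
\[
X_1^4=b_1\cdot X_1^2+b_2\cdot X_1X_2 .
\]
It follows that every quartic divisible by $X_1$ lies in the image of $M(b)$. Moreover, every quartic divisible by $X_1^2$ has a preimage whose entries are all divisible by $X_1$.

Let $w_0=e_{n+1}\otimes X_1^2$, so that $M(b)w_0=0$. Choose $w_1$ with entries divisible by $X_1$ and $M(b)w_1=-M(g)w_0$. Then choose $w_2$ with $M(b)w_2=-M(g)w_1$. The vector $w=w_0+\rho w_1+\rho^2w_2$ satisfies $M(\tilde a)w=\rho^3M(g)w_2$.

The last entry of any element of $\mathcal K$ lies in the span of $\tilde a_1,\dots,\tilde a_n$. As $\rho\to0$, this span converges to the span of $b_1,\dots,b_n$, which does not contain $X_1^2$. So $w$ stays at a distance bounded below from $\mathcal K$. Hence $M(\tilde a)$ has norm $O(\rho^3)$ on $\mathcal K+\R w$, a space of dimension $\binom m2+1$.
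\end{proof}

\section{Critical Dimensions}\label{sec:critical}

We show that condition \eqref{eq:noncrit} cannot be dropped. Let $A,A'\in\R^{n_1\times m}$ and $B,B'\in\R^{n_2\times m}$, with their columns as the components. Then $M=A\otimes B-A'\otimes B'$ is a tensor matrix.

\begin{proposition}
Let $m=g\ell$ be large, with $\ell\ge4$ even. Let $n_1=m-g$ and $n_2=m+2g$. Then $M$ has generic full column rank. However, there is an input with components of bounded norm whose $(1/m)$-perturbation satisfies $\smin(M)\le m^{-\ell/3}$ with probability $1-e^{-\Omega(m)}$.
\end{proposition}

Taking $g=1$ gives $m^{-m/3}$, and every choice $g=o(m)$ rules out a polynomial bound.

\begin{proof}
For the rank, it suffices to treat $g=1$ and take direct sums. Let $A=[I\ 0]$ and $A'=[0\ I]$. Let $B$ and $B'$ be multiplication by $1$ and by a variable $X$, acting on pairs of polynomials of degree less than $\ell/2$. A kernel vector is a sequence of such pairs with $z_i=Xz_{i+1}$ for $i<\ell$. Then $z_1=X^{\ell-1}z_\ell$, which forces all the $z_i$ to vanish.

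For the singular value, perturb $A=[I\ 0]$, $B=[I\ 0]^\top$, $A'=0$ and $B'=0$. With probability $1-e^{-\Omega(m)}$, all four perturbations have norm at most $\gamma=O(m^{-1/2})$. Then $\Phi=A^+A'$ and $\Phi'=B^+B'$ have norm at most $2\gamma$, and $A\Phi=A'$.

Put $J=\ell/2-1$, and choose a unit vector $v\in\ker A$. Choose a unit vector $w$ with $B'\Phi'^{\,j}w\in\im B$ for all $0\le j<J$. This is possible because it imposes only $2gJ<m$ linear conditions. Then $B\Phi'^{\,j+1}w=B'\Phi'^{\,j}w$ for $j<J$. The vector $\zeta=\sum_{j=0}^J\Phi^jv\otimes\Phi'^{\,j}w$ has norm at least $1/2$. The sum defining $M\zeta$ telescopes to $-A'\Phi^Jv\otimes B'\Phi'^{\,J}w$. Hence $\smin(M)\le(2\gamma)^\ell\le m^{-\ell/3}$.
\end{proof}

\appendix
\section{Auxiliary Lemmas}

\begin{lemma}\label{lem:cw}
Let $f$ be a complex polynomial of degree at most $\Delta$, with $\Delta\ge1$, in at most $N$ variables. Let $\tx$ be a $\rho$-perturbation of a real point $x$. Let $z$ be a complex point with $f(z)\ne0$, and put $R=1+\|z-x\|_\infty/\rho$. There is an absolute constant $C$ such that for all $\eta>0$,
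\[
\Pr[|f(\tx)|\le\eta]\le C\Delta\sqrt N\,R\,\big(\eta/|f(z)|\big)^{1/\Delta}.
\]
\end{lemma}

\begin{proof}
The orthonormal Hermite polynomials satisfy $\sqrt{j+1}\,h_{j+1}(y)=yh_j(y)-\sqrt j\,h_{j-1}(y)$. By induction, $|h_j(y)|\le(1+|y|)^j$ for complex $y$. Expand $f$ in products of Hermite polynomials in the coordinates of $(\,\cdot-x)/\rho$. There are at most $(N+1)^\Delta$ terms, so Cauchy--Schwarz gives
\[
|f(z)|\le(\sqrt{N+1}\,R)^\Delta\,\big(\E|f(\tx)|^2\big)^{1/2}.
\]
The Carbery--Wright inequality~\cite[Theorem 8]{CW} states that for a real polynomial $P$ of degree at most $\Delta$ and a log-concave probability measure, $\Pr[|P|\le\eta]\le C\Delta(\eta/\|P\|_{L^2})^{1/\Delta}$. Apply it to the real or the imaginary part of $f$, whichever has the larger $L^2$ norm.
\end{proof}

\begin{lemma}[{Matrix Chernoff bound, \cite[Theorem 1.1]{Tro12}}]\label{lem:chernoff}
Let $Y_s$ be independent positive semidefinite $d\times d$ matrices with $\|Y_s\|\le R$. For every $\tau\ge6\|\sum_s\E Y_s\|$, we have $\Pr[\|\sum_sY_s\|\ge\tau]\le d\,2^{-\tau/R}$.
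\end{lemma}

We use this with $d=N^{O(1)}$ and $\tau=6\|\sum_s\E Y_s\|+R\log^2N$.

\begin{lemma}\label{lem:sphere}
Let $z,z'$ be independent uniformly random complex unit tensors of the same shape, with every mode of dimension at least $N^{\eps/2}$. W.h.p., each of the following is $N^{-\Omega(1)}$:
\begin{enumerate}
\item the operator norm of a given flattening of $z$ with both sides nonempty;
\item $|\langle z,z'\rangle|$;
\item $|\langle z,\pi z\rangle|$, for a given nontrivial permutation $\pi$ of modes of equal type.
\end{enumerate}
\end{lemma}

\begin{proof}
The flattening norm, $\langle z,z'\rangle$ and $\langle z,\pi z\rangle$ are $2$-Lipschitz functions of $z$. By comparison with a Gaussian matrix, the first has mean $O(d^{-1/2})$, where $d\ge N^{\eps/2}$ is the dimension of the smaller side. The second has mean zero. The third has mean equal to the normalized trace of $\pi$, which is at most $N^{-\eps/2}$. The result follows from L\'evy's concentration inequality on a sphere of dimension at least $N^{\eps/2}$.
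\end{proof}

\end{document}
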